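\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ld}{\underline d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{\bfseries A quantitative inverse theorem for sumsets of sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B\subseteq\N^r$ have positive natural densities, and suppose that $A+B$ has lower density at most $d(A)+d(B)+\delta$. We prove that either $A$ and $B$ lie in lifts of parallel Bohr intervals whose densities exceed theirs by at most $\delta$, or congruence conditions locally account for the small sumset, with errors linear in $\delta$. Nothing is assumed about residue classes, and $\delta$ need not be small. When $B$ meets every residue class, we obtain a density analogue of Freiman's $3k-4$ theorem, in a range that is optimal for small densities. For $r=1$ and $\delta=0$ this recovers the non-degenerate case of a theorem of Ackelsberg and Richter.
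\end{abstract}

\tableofcontents

\section{Introduction}

The sumset $A+B=\{a+b:a\in A,\ b\in B\}$ is usually at least as large as $A$ and $B$ together. In compact groups, Kneser showed that every exception comes from an open subgroup.

\begin{Theorem}[Kneser {\cite[Satz 1]{Kn56}}]\label{kneser}
Let $A,B$ be non-empty Borel subsets of a compact abelian group with Haar measure $m$. If $m(A+B)<m(A)+m(B)$, then the stabilizer $H$ of $A+B$ is open and
\[
m(A+B)=m(A+H)+m(B+H)-m(H).
\]
\end{Theorem}

The pairs with $m(A+B)=m(A)+m(B)$ were described by Kneser \cite{Kn56} for connected groups and by Griesmer \cite{Gr14} in general, following Kemperman's work on discrete groups \cite{Ke}. Tao \cite{Tao}, Griesmer \cite{Gr19}, and Christ and Iliopoulou \cite{CI} proved stability theorems. The model for a quantitative result is Freiman's $3k-4$ theorem \cite{Fr,LS}. On the real line \cite{Ru,dR} it says that if $m(A+B)=m(A)+m(B)+\delta$ with $\delta<\min(m(A),m(B))$, then $A$ and $B$ lie in intervals of lengths $m(A)+\delta$ and $m(B)+\delta$. Bilu \cite{Bi} conjectured an analogue on tori; see \cite{CdR,Gry} for partial results on the circle and modulo a prime.

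This paper concerns natural density, for which the counterpart of Theorem~\ref{kneser} is also due to Kneser \cite{Kn53}. We work in $\N^r$, where $\N=\{1,2,\dots\}$. For a box $R=\prod_i(u_i,v_i]$ with $0\le u_i<v_i$ and for $N\in\N^r$, let $NR=\N^r\cap\prod_i(N_iu_i,N_iv_i]$, and put
\[
\ld_R(A)=\liminf_{\min_iN_i\to\infty}\frac{|A\cap NR|}{|NR|}.
\]
The choice $R=(0,1]^r$ gives the \emph{lower density} $\ld(A)$. If the limit exists for this box, it is the \emph{density} $d(A)$; by inclusion--exclusion it then exists, with the same value, for every box. A \emph{residue class} is a coset of a finite-index subgroup of $\Z^r$, and a \emph{periodic set} is a finite union of residue classes.

Erd\H os and Graham \cite[p.~51]{EG} asked which sets of positive density in $\N$ satisfy $d(A+B)=d(A)+d(B)$. The main examples are parallel Bohr intervals and their lifts.

\begin{Definition}\label{bohrpair}
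Let $\Lambda\le\Z^r$ have finite index. Let $X,Y\subseteq\Z^r/\Lambda$ satisfy $|X+Y|=|X|+|Y|-1$, and let $x_0\in X$ and $y_0\in Y$ be such that $x_0+y_0$ has only one representation in $X+Y$. Let $\theta\in\T^r=(\R/\Z)^r$ have infinite order, and let $I,J\subseteq\T$ be closed arcs with $|I|+|J|<1$. The sets
\begin{align*}
A^*&=\{n\in\N^r:n+\Lambda\in X\setminus\{x_0\}\}\cup\{n\in\N^r\cap x_0:n\cdot\theta\in I\},\\
B^*&=\{n\in\N^r:n+\Lambda\in Y\setminus\{y_0\}\}\cup\{n\in\N^r\cap y_0:n\cdot\theta\in J\}
\end{align*}
form a \emph{Bohr pair}.
\end{Definition}

The sumset of a Bohr pair lies in a set of density $d(A^*)+d(B^*)$. Ackelsberg and Richter proved a converse under a hypothesis on residue classes.

\begin{Theorem}[Ackelsberg--Richter \cite{AR}]\label{AR}
Let $A,B\subseteq\N$ satisfy $d(A)>0$ and $\ld(A+B)=d(A)+d(B)<1$, and let $B$ meet every residue class. Then there is $h\in\N$ such that $A$ lies in one class modulo $h$, and either $d(B)=1-1/h$, or $A$ and $B$ are obtained from a Bohr pair with $\Lambda=h\Z$ by deleting sets of density zero.
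\end{Theorem}

They also describe the degenerate case $d(B)=1-1/h$ in more detail. They ask whether their theorem is stable, and what happens when the hypothesis on $B$ is replaced by the existence of densities in all residue classes. Related results for Banach density are due to Bj\"orklund and Fish \cite{BF} and to Moreira and Mudgal \cite{MM}. The latter prove a qualitative stability theorem for difference sets in $\Z^r$, by a method that does not apply to sumsets.

Our main result removes the hypothesis on residue classes, allows an arbitrary excess $\delta$, and holds in every dimension.

\begin{Theorem}[Quantitative inverse theorem]\label{main}
Let $A,B\subseteq\N^r$ have densities $\alpha,\beta>0$, and let $\delta\ge0$ satisfy $\ld(A+B)\le\alpha+\beta+\delta$. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a Bohr pair with $A\subseteq A^*$, $B\subseteq B^*$, $d(A^*\setminus A)\le\delta$ and $d(B^*\setminus B)\le\delta$.
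\item For every $\eps>0$ there are periodic sets $P,P'\subseteq\Z^r$ and a box $R$ such that
\[
\ld_R(A\setminus P)+\ld(B\setminus P')\le5\delta+\eps
\quad\text{and}\quad
d(P+P')\le\alpha+\beta+6\delta+\eps.
\]
\end{enumerate}
\end{Theorem}

The inclusions in (1) have no exceptional elements, and the bound $\delta$ is best possible (Example~\ref{ex1}). Alternative (2) covers, for instance, random sets of density $1/4$ consisting of even numbers. The box appears because the distribution of $A$ among residue classes need not converge. If $A$ and $B$ have a density in every residue class, as in the second question above, the first inequality in (2) becomes $d(A\setminus P)+d(B\setminus P')\le5\delta+\eps$.

Under the hypothesis of Theorem~\ref{AR}, a numerical condition suffices for (1).

\begin{Theorem}[A $3k-4$ theorem for density]\label{freiman}
There is an absolute constant $\eps_0>0$ with the following property. Let $A,B,\delta$ be as in Theorem~\ref{main}, and let $B$ meet every residue class. Let $\Lambda$ be the group generated by $A-A$, let $h=[\Z^r:\Lambda]$, and put
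\[
\gamma=1-\alpha-\beta-\delta,\qquad\beta_0=\beta-(1-1/h),\qquad\mu=\min(\alpha,\beta_0,\gamma).
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\delta<\min(\alpha,\gamma)$, then $\beta_0\ge-\delta$.
\item If $\delta<\mu/5$ or $\delta<\min(\mu,\eps_0/h)$, then alternative \textup{(1)} of Theorem~\ref{main} holds with this $\Lambda$, with $|X|=1$ and with $Y=\Z^r/\Lambda$.
\end{enumerate}
\end{Theorem}

For $r=1$ and $\delta=0$ this gives Theorem~\ref{AR} as stated above, the case $d(B)=0$ being trivial. We do not extend the finer description of the degenerate case in \cite{AR}. If $h\mu\le\eps_0$, the range in (b) is $\delta<\mu$, which is optimal (Example~\ref{ex2}). We have not obtained this range for all densities; see Section~\ref{sec:further}.

\section{Notation}

We write $e(u)=e^{2\pi iu}$. Groups are abelian, locally compact and metrizable, sets are Borel, and $m$ is Haar measure, normalized on compact groups unless stated otherwise. We assume that each compact group has finitely many open subgroups of each index. A \emph{character} is a continuous homomorphism to $\T$. On a compact group it either has finite order or maps every open subgroup onto $\T$. Convergence of sets means $L^1$ convergence of their indicator functions.

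Let $\supp A$ be the support of the measure $1_A\,dm$. For relatively compact $A,B\subseteq G$, put
\[
A\oplus B=\{x:1_A*1_B(x)>0\},\qquad(A,B)^\perp=G\setminus-(A\oplus B).
\]
The first set is open and contained in $A+B$, and it is unaffected by null modifications of $A$ and $B$.

\begin{Lemma}\label{ess}
Let $A,B$ be relatively compact sets of positive measure.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $a\in\supp A$, then $a+B\subseteq A\oplus B$ up to a null set.
\item There are subsets $A'\subseteq A\cap\supp A$ and $B'\subseteq B\cap\supp B$ of full measure with $A'+B'=A\oplus B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The continuous function $a\mapsto m((a+B)\setminus(A\oplus B))$ has integral zero over $A$, which gives (a). For (b), take symmetric neighbourhoods $O_n$ shrinking to $0$ so fast that the averages of $1_A$ and $1_B$ over $x+O_n$ converge almost everywhere to $1_A$ and $1_B$. Keep the points at which these averages tend to $1$. For two such points $a,b$, both $A-a$ and $b-B$ fill more than half of some $O_n$, so $a+b\in A\oplus B$.
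\end{proof}

Thus Theorem~\ref{kneser} applies to $A\oplus B$. We also need its following standard consequence.

\begin{Lemma}\label{KS}
Let $X,Y$ be non-empty subsets of a finite group with $|X+Y|=|X|+|Y|-\kappa$, where $\kappa>0$. Every element of $X+Y$ has at least $\kappa$ representations $x+y$ whose first terms lie in a single coset of the stabilizer $L$ of $X+Y$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{kneser}, $|(X+L)\setminus X|+|(Y+L)\setminus Y|=|L|-\kappa$. Hence $|X\cap(x+L)|+|Y\cap(y+L)|\ge|L|+\kappa$ for all $x\in X$ and $y\in Y$.
\end{proof}

\section{Outline of the proof}

We reduce both theorems to a statement about compact groups, which we phrase in the language of trios \cite{BDM}. A \emph{trio} in a compact group $G$ is a triple $(A,B,C)$ with $1_A*1_B*1_C(0)=0$, or equivalently with $\supp C\subseteq(A,B)^\perp$. From here to the end of Section~\ref{sec:weighted}, we write $\alpha,\beta,\gamma$ for the three measures and put
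\[
\delta=1-\alpha-\beta-\gamma,\qquad\mu=\min(\alpha,\beta,\gamma),\qquad
\tau=\inf\big(m(A\setminus U)+m(B\setminus V)+m(C\setminus W)\big).
\]
The infimum runs over trios $(U,V,W)$ of clopen sets. Taking one of these sets empty shows that $\tau\le\mu$. We call $\delta$ the \emph{deficiency}.

Let $a^*,b^*,c^*$ be the suprema of the relative measures of $A,B,C$ in cosets of open subgroups. The trio is \emph{unobstructed} if any two of these three numbers have sum at most $1$.

A \emph{frame} consists of an open subgroup $H$ and unions $U,V,W$ of its cosets such that
\[
m(U)+m(V)+m(W)=1+2m(H)
\]
and exactly one triple of cosets $U_0\subseteq U$, $V_0\subseteq V$, $W_0\subseteq W$ has sum $H$. These cosets are the \emph{cores}. Lemma~\ref{KS} gives $m(U+V)\ge m(U)+m(V)-m(H)$. Since $-(U+V)$ misses $W\setminus W_0$, equality holds and
\begin{equation}\label{frame}
-(U+V)=(G\setminus W)\cup W_0.
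\end{equation}
Put $\alpha_0=\alpha-m(U\setminus U_0)$, and define $\beta_0,\gamma_0$ likewise. Then $\alpha_0+\beta_0+\gamma_0+\delta=m(H)$.

A \emph{template} for $(\alpha,\beta,\gamma)$ is a frame together with a surjective character $\chi$ of $G$, such that the \emph{margin} $\min(\alpha_0,\beta_0,\gamma_0)-\delta$ is positive. For a closed arc $I$, let
\[
U[I]=(U\setminus U_0)\cup(U_0\cap\chi^{-1}(I)).
\]
We say that $A$ \emph{fits} the template if, up to a null set, it lies in some $U[I]$ of measure at most $\alpha+\delta$. For $B$ and $C$ we use $(V,\beta)$ and $(W,\gamma)$ instead. A trio fits if all its members do. A \emph{Bohr trio} is one that fits a template with $H=G$.

\begin{Theorem}\label{compact}
There is an absolute constant $\eps_0>0$ such that, in every compact group,
\begin{enumerate}[label=\textup{(\roman*)}]
\item an unobstructed trio with $\delta<\mu/5$ or $\delta<\min(\mu,\eps_0)$ is a Bohr trio;
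\item a trio with $\tau>5\max(\delta,0)$ fits a template.
\end{enumerate}
\end{Theorem}

On the circle, the second range in (i) is due to Candela and de Roton \cite{CdR}, building on work of Bilu and Grynkiewicz. Our application needs disconnected groups.

\paragraph{Outline of the proof of Theorem~\ref{compact}.}
Both parts are proved by showing that the conclusion is an open and closed condition and then examining an extremal counterexample. For (i), moving endpoints of arcs forces either two small equal measures or three equal measures, and Fourier analysis handles these cases (Sections~\ref{sec:cyl}--\ref{sec:deform}). For (ii), we vary the measures of the sets on the connected components, and extremality produces the subgroup $H$ (Section~\ref{sec:weighted}). Continuous deformations of a different kind were used for Kneser's inequality in \cite{CI}.

\paragraph{Outline of the proof of Theorems~\ref{main} and~\ref{freiman}.}
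Section~\ref{sec:model} describes $A$, $B$ and the complement of $A+B$, near each macroscopic location, by subsets of one compact group. If some local trio has $\tau\le5\delta$, we obtain alternative (2). Otherwise Theorem~\ref{compact} provides templates. Whenever two members of a trio fit a template, so does the third. In Section~\ref{sec:global} this lets us carry one template to all smaller locations, and finally to every element of $A$ and $B$.

\section{Sumsets in cylinders}\label{sec:cyl}

\begin{Lemma}\label{weights}
Let $X,Y$ be non-empty subsets of a finite group $Q$, carrying non-negative weights $a,b$ with totals $\alpha,\beta$. Put
\[
\Sigma=\sum_{w\in X+Y}\max\{a(x)+b(y):x\in X,\ y\in Y,\ x+y=w\}.
\]
Then $\Sigma\ge\alpha+\beta$. If $\Sigma<\alpha+\beta+\min(\alpha,\beta)$, then $X+Y$ is a coset of a subgroup.
\end{Lemma}

\begin{proof}
If, say, $|X|\ge|Y|$, then adding a heaviest element of $Y$ to $X$ gives $\Sigma\ge\alpha+|X|\max b\ge\alpha+\beta$.

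We prove the second claim by induction on $|Q|+|X|+|Y|$. If $X+Y$ has a non-trivial stabilizer $L$, pass to $Q/L$ and add the weights in each coset. By the first claim this does not increase $\Sigma$, so the induction hypothesis applies.

Otherwise $|X+Y|\ge|X|+|Y|-1$. We may assume $|X|+|Y|\ge3$, and then $(1/|X|+1/|Y|)|X+Y|\ge3$. Subtract $\lambda/|X|$ from $a$ and $\lambda/|Y|$ from $b$. This lowers $\alpha$ and $\beta$ by $\lambda$ and lowers $\Sigma$ by at least $3\lambda$, so the hypothesis persists. We may therefore assume that a weight vanishes, say $a(x)=0$. The first claim and the hypothesis give $\alpha>0$, so $X'=X\setminus\{x\}$ is non-empty. By induction $X'+Y$ is a coset of a subgroup. The set $x+Y$ lies in that coset or is disjoint from it. The second possibility would give $\Sigma\ge(\alpha+\beta)+\beta$. Hence $X+Y=X'+Y$.
\end{proof}

A \emph{cylinder} is a group with a continuous, proper, surjective homomorphism $t$ to $\R$, with Haar measure normalized to project to Lebesgue measure. For a relatively compact set $A$ of positive measure, let $\ell(A)$ be the diameter of $t(\supp A)$. Choose $a\in\supp A$ with $t(a)$ minimal and $b\in\supp B$ with $t(b)$ maximal. The sets $a+B$ and $A+b$ are almost disjoint, so Lemma~\ref{ess}(a) gives
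\begin{equation}\label{BM}
m(A\oplus B)\ge m(A)+m(B).
\end{equation}

The next lemma adapts the reduction modulo the diameter of Ruzsa \cite{Ru} and Lev and Smeliansky \cite{LS}, and the crossing argument of de Roton \cite{dR}.

\begin{Lemma}\label{cyl}
Let $A,B$ be relatively compact subsets of a cylinder, with measures $\alpha,\beta>0$ and $\ell(A)\ge\ell(B)$. Suppose that $S=A\oplus B$ satisfies $m(S)<\alpha+\beta+\min(\alpha,\beta)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If no proper open subgroup contains both a translate of $\supp A$ and a translate of $\supp B$, then $\ell(A)\le m(S)-\beta<\alpha+\beta$.
\item If $\ell(A)<\alpha+\beta$, then $S$ contains the preimage under $t$ of an open interval of length $\alpha+\beta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\ell=\ell(A)$. After translating, both supports lie in $t^{-1}[0,\ell]$, and $\supp A$ contains $0$ and a point $v$ with $t(v)=\ell$. Up to null sets, $B$ and $B+v$ are disjoint subsets of $S$.

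(a) Let $\pi$ be the quotient map modulo $\Z v$. The quotient is compact, and we give it total mass $\ell$, so that $\pi(A)$ and $\pi(B)$ have measures $\alpha$ and $\beta$. Since $\pi(B)=\pi(B+v)$,
\[
m(\pi(S))\le m(S)-\beta<\alpha+\beta.
\]
By Theorem~\ref{kneser}, $\pi(S)=\pi(A)\oplus\pi(B)$ is a union of cosets of an open subgroup. Let $Q$ be the resulting finite quotient of the cylinder. Weight its elements by the measures of $A$ and $B$ in them, and let $X,Y$ be the sets of elements of positive weight. By \eqref{BM} we have $\Sigma\le m(S)$, so $X+Y$ is a coset by Lemma~\ref{weights}. The hypothesis of (a) forces $X+Y=Q$. Thus $\pi(S)$ is the whole quotient and $m(\pi(S))=\ell$.

(b) Put $\Delta=\alpha+\beta-\ell>0$ and
\[
g(u)=m(A\cap\{t\le u\})+m(B\cap\{t\le u\})-u\qquad(0\le u\le\ell).
\]
This function is $1$-Lipschitz, with $g(0)=0$ and $g(\ell)=\Delta$. Let $t(s)=u\in[0,\ell]$. The pigeonhole principle in $t^{-1}[0,u]$ shows that $s\in S$ if $g(u)>0$. In $t^{-1}[u,\ell]$ it shows that $s+v\in S$ if $g(u)<\Delta$. So at least one of $s,s+v$ always lies in $S$. Both do if $0<g(u)<\Delta$, and both do for almost every $s\in B$. Therefore
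\[
m(S)\ge\ell+\beta+m\big(\{s:0<g(t(s))<\Delta\}\setminus B\big).
\]
If $g$ ever descended from $\Delta$ to $0$, the last term would be at least $\Delta$, giving $m(S)\ge\alpha+2\beta$. Hence $u_1=\max\{u:g(u)\le0\}$ is smaller than $u_2=\min\{u:g(u)\ge\Delta\}$, and so $u_2-u_1\ge\Delta$. The set $S$ contains $t^{-1}(u_1,\ell+u_2)$.
\end{proof}

A surjective character $\chi$ of a compact group $G$ defines the cylinder
\[
G_\chi=\{(g,u)\in G\times\R:\chi(g)=u+\Z\},\qquad t(g,u)=u.
\]
The projection $G_\chi\to G$ has kernel $\{0\}\times\Z$ and locally preserves measure. Suppose that $A\subseteq\chi^{-1}(I)$ and $B\subseteq\chi^{-1}(J)$, where $|I|+|J|\le1$. Lifting the arcs to intervals lifts $A$ and $B$ to sets $\tilde A,\tilde B$ of the same measures, and $\tilde A\oplus\tilde B$ projects bijectively onto $A\oplus B$.

\section{Rigidity of templates}

\begin{Lemma}\label{pair}
Fix a template for $(\alpha,\beta,\gamma)$. Suppose that $A,B$ have measures $\alpha,\beta$, that both fit, and that $m(A\oplus B)\le1-\gamma$. Then $(A,B)^\perp\subseteq W[I']$ for a closed arc $I'$ with $m(W[I'])=\gamma+\delta$. The same holds with the three roles permuted.
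\end{Lemma}

\begin{proof}
The set $A$ misses at most $\delta$ of $U\setminus U_0$ and has measure at least $\alpha_0>\delta$ in $U_0$. The corresponding statement holds for $B$, and $m(H)>4\delta$. Take cosets of $H$ in $U$ and $V$ that are not both cores. The measures of $A$ and $B$ in them add up to more than $m(H)$, so their sum lies in $A\oplus B$. By \eqref{frame}, $(A,B)^\perp\subseteq W$.

Choose $A_0\subseteq A\cap U_0$ and $B_0\subseteq B\cap V_0$ of measures $\alpha_0$ and $\beta_0$. Then
\[
m(A_0\oplus B_0)\le(1-\gamma)-(1-m(W))=\alpha_0+\beta_0+\delta.
\]
The arcs $I,J$ for $A,B$ satisfy $|I|m(H)\le\alpha_0+\delta$ and $|J|m(H)\le\beta_0+\delta$. Both bounds are less than $\alpha_0+\beta_0$, and their sum is less than $m(H)$. Translate $A_0,B_0$ into $H$, lift them to $H_\chi$, and apply Lemma~\ref{cyl}(b). It follows that $A_0\oplus B_0$ contains the part of $-W_0$ lying over an open arc of length $(\alpha_0+\beta_0)/m(H)$. The rest of $-W_0$ has measure $\gamma_0+\delta$.
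\end{proof}

\begin{Lemma}\label{closed}
A limit of trios that fit templates with margins at least $\eta>0$ fits a template. If the templates all have $H=G$, the limit is a Bohr trio.
\end{Lemma}

\begin{proof}
Since $m(H)\ge\eta$, we may pass to a subsequence with a constant frame. The three arcs have total length at most $1+2\delta/m(H)<3/2$, so we may assume that the first always has length at most $1/2$. The sets $A_n\cap U_0$ have measure at least $\eta$, so their Fourier coefficients at $\chi_n$ are bounded away from zero. For large $n$ the same is true of the limit set $A\cap U_0$. By Bessel's inequality, only finitely many characters $\chi_n$ occur. Pass to a subsequence on which $\chi_n$ is constant and the arcs converge.
\end{proof}

\begin{Lemma}\label{unob}
An unobstructed trio satisfies $a^*\le\alpha+\delta$, and likewise for $b^*$ and $c^*$. In particular, $\delta\ge0$, and $|\widehat{1_A}(\chi)|\le\delta$ for every non-trivial character $\chi$ of finite order. If $\delta<\alpha$, then $A$ has positive measure in more than half of the cosets of each open subgroup.
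\end{Lemma}

\begin{proof}
Let $a(x),b(y),c(z)$ be the relative measures in cosets of an open subgroup $L$, with $x+y+z=0$. We claim that their sum is at most $1$. This is clear if one of them vanishes. Otherwise a larger sum would let us apply Theorem~\ref{kneser} to $(A\cap x)\oplus(B\cap y)$. We would find an open subgroup with two cosets in which the relative measures of $A$ and $B$ add up to more than $1$, a contradiction.

Averaging over $y$ gives $a(x)\le1-\beta-\gamma=\alpha+\delta$. For the Fourier bound, take $L=\ker\chi$ and note that $\alpha+\delta-a$ is non-negative with mean $\delta$. The last claim follows from $a^*<2\alpha$.
\end{proof}

\begin{Lemma}\label{rect}
Let $(A,B,C)$ be an unobstructed trio with $\delta<\mu$. Suppose that, up to null sets, $A\subseteq\chi^{-1}(I)$ and $B\subseteq\chi^{-1}(J)$, where $\chi$ is surjective and $|I|+|J|\le1$. Then $(A,B,C)$ is a Bohr trio.
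\end{Lemma}

\begin{proof}
Lift $A,B$ to $G_\chi$, and translate so that both supports contain $0$. They generate a subgroup $G'$, which is open by Steinhaus's theorem. It has finite index $j$, because $t(G')=\R$ and $\ker t$ is compact. By Lemma~\ref{unob}, $G'$ projects onto $G$, so it meets $\{0\}\times\Z$ in $\{0\}\times j\Z$. Thus the restriction of $t/j$ to $G'$ descends to a surjective character $\chi'$ of $G$ and identifies $G'$ with $G_{\chi'}$, preserving measure.

Apply Lemma~\ref{cyl} in this cylinder, where the lifts have sumset of measure at most $\alpha+\beta+\delta$. By (a), the set of larger diameter, say $A$, lies over an arc of length $\alpha+\delta$. By (b), $C$ lies over an arc of length $1-\alpha-\beta=\gamma+\delta$. So $A$ and $C$ fit the template given by $H=G$ and $\chi'$. Lemma~\ref{pair} shows that $B$ fits too.
\end{proof}

\begin{Lemma}\label{clopen}
Let $G=\T^k\times Q$ with $Q$ finite. The unobstructed trios with $\delta<\mu$ form an open subset of the space of trios. Within this subset, being a Bohr trio is an open and closed condition.
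\end{Lemma}

\begin{proof}
Here $a^*,b^*,c^*$ are continuous, and Lemma~\ref{unob} gives strict inequalities such as $a^*+b^*\le1-\gamma+\delta<1$. This proves the first claim. Closedness follows from Lemma~\ref{closed}.

Let trios $(A_n,B_n,C_n)$ converge to a Bohr trio $(A,B,C)$ in the subset. By Lemma~\ref{pair}, $(B,C)^\perp\subseteq\chi^{-1}(I)$ with $|I|=\alpha+\delta$. Now $1_{B_n}*1_{C_n}\to1_B*1_C$ uniformly, and $\supp A_n\subseteq(B_n,C_n)^\perp$. Hence $\chi(\supp A_n)$ eventually lies in any given neighbourhood of $I$. The same holds for $B_n$, with an arc of length $\beta+\delta$. Since $\alpha+\beta+2\delta<1$, Lemma~\ref{rect} applies for large $n$.
\end{proof}

\section{Deforming unobstructed trios}\label{sec:deform}

In this section $G=\T^k\times Q$ with $Q$ finite. A set is \emph{simple} if it is a finite union of boxes, each a product of $k$ arcs and a point of $Q$.

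\subsection{Two special cases}

The first case follows Freiman's method of restricting to half circles \cite{Fr}, with the sharp estimate of Lev \cite{Lev}; compare \cite{Gry}.

\begin{Lemma}\label{equal}
An unobstructed trio with $\alpha=\beta=\gamma>5/16$ is a Bohr trio.
\end{Lemma}

\begin{proof}
We first show that, for a surjective character $\chi$ and a set $E$, some half circle $I$ satisfies
\begin{equation}\label{half}
m(E\cap\chi^{-1}(I))\ge\tfrac12m(E)+\tfrac1{2\pi}\arcsin\big(\pi|\widehat{1_E}(\chi)|\big).
\end{equation}
Translate $E$ so that $\widehat{1_E}(\chi)\ge0$, and put $\psi(u)=m(E\cap\chi^{-1}[u-\frac14,u+\frac14])-\frac12m(E)$. This function is $1$-Lipschitz, with $\psi(u+\frac12)=-\psi(u)$. Its maximum $\eta$ is therefore at most $\frac14$, and its even part vanishes at $\pm\frac14$. Thus
\[
\frac{\widehat{1_E}(\chi)}{\pi}=\int_\T\psi(u)\cos(2\pi u)\,du\le4\int_0^{1/4}\min(\eta,v)\sin(2\pi v)\,dv=\frac{\sin(2\pi\eta)}{\pi^2},
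\]
which proves \eqref{half}.

Let $M$ be the maximum of $\frac13(|\widehat{1_A}|+|\widehat{1_B}|+|\widehat{1_C}|)$ over non-trivial characters, attained at $\chi$. The trio condition, the inequality $xyz\le\frac{x+y+z}3\cdot\frac{x^2+y^2+z^2}3$ and Parseval's identity give
\[
\mu^3\le\sum_{\xi\ne0}\big|\widehat{1_A}(\xi)\widehat{1_B}(\xi)\widehat{1_C}(\xi)\big|\le M\mu(1-\mu).
\]
So $M>25/176>0.142$. Since $\delta<1/16$, Lemma~\ref{unob} shows that $\chi$ is surjective. Let $A',B',C'$ be the parts of $A,B,C$ over the half circles given by \eqref{half}. By convexity and $\arcsin u\ge u+u^3/6$,
\[
m(A')+m(B')+m(C')\ge\tfrac32\mu+\tfrac32M+\tfrac{\pi^2}4M^3>0.688>1-\mu.
\]
Say $C'$ is the smallest. The unobstructed trio $(A',B',C)$ has deficiency $\delta'<m(C')$, so it is a Bohr trio by Lemma~\ref{rect}. Up to null sets, $A\subseteq(B',C)^\perp$ and $B\subseteq(A',C)^\perp$. By Lemma~\ref{pair}, these lie over arcs of total length $m(A')+m(B')+2\delta'<1$, for the same character. A second application of Lemma~\ref{rect} finishes the proof.
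\end{proof}

The second case uses the rectification argument of Green and Ruzsa \cite{GR}.

\begin{Lemma}\label{small}
There is an absolute $\eps_0>0$ such that every simple unobstructed trio with $\delta<\mu$ and $\alpha=\beta\le\eps_0$ is a Bohr trio.
\end{Lemma}

\begin{proof}
Take $A$ and $B$ open and put $S=A+B$, so that $\alpha\le m(S)<3\alpha$. The Pl\"unnecke--Ruzsa inequality in compact groups \cite{CGR} says that $m(A+B)\le Km(A)$ implies $m(iB-jB)\le K^{i+j}m(A)$. Put $D=B-B$. By Ruzsa's covering argument, both $A$ and $D+D$ are covered by a bounded number of translates of $D$. Hence $m(nS)\le K_0n^{K_0}m(S)$ for all $n$, with $K_0$ absolute.

Suppose that $|\widehat{1_S}(\chi)|\le\frac56m(S)$ for all $\chi\ne0$. Apply the Cauchy--Schwarz inequality and Parseval's identity to the $n$-fold convolution of $1_S/m(S)$. This gives
\[
\frac1{K_0n^{K_0}m(S)}\le1+\frac{(5/6)^{2n-2}}{m(S)},
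\]
which fails for a large fixed $n$ once $\eps_0$ is small.

So there are $\chi\ne0$ and $u\in\T$ with $\int_S\big(1-\cos2\pi(\chi(x)-u)\big)\,dx<m(S)/6<\beta/2$. Restrict the integral to $a+B$, where $a\in A$. We obtain $\operatorname{Re}(e(\chi(a))\zeta)>1/2$, where $\zeta$ is the average of $e(\chi-u)$ over $B$. Thus $\chi(A)$ lies in an open arc of length $1/3$, and by symmetry so does $\chi(B)$. If $\chi$ had finite order $q$, then $A$ would meet at most $\lceil q/3\rceil\le q/2$ cosets of its kernel, contrary to Lemma~\ref{unob}. Hence Lemma~\ref{rect} applies.
\end{proof}

\subsection{An extremal counterexample}

\begin{Proposition}\label{simple}
Theorem~\ref{compact}\textup{(i)} holds for simple trios in $\T^k\times Q$.
\end{Proposition}

\begin{proof}
We induct on $k$. For $k=0$ there is no unobstructed trio with $\mu>0$. Suppose that $k\ge1$ and that a counterexample is given. We distinguish two cases.
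\begin{itemize}
\item[(A)] It has $\delta<\mu/5$. Put $\Phi=\mu/5-\delta$.
\item[(B)] It has $\delta<\min(\mu,\eps_0)$. Fix $\mu_0$ to be this minimum, put $\Phi=\mu_0-\delta$, and consider only trios with $\mu\ge\mu_0$.
\end{itemize}
In both cases $\Phi>0$ implies $\delta<\mu$.

Write $G=\T\times G'$. Fix a partition of $G'$ into boxes $R_j$ and an integer $n$. Let $\mathcal F$ be the family of sets $\bigcup_jE_j\times R_j$, where each $E_j\subseteq\T$ is a union of at most $n$ arcs. Choose these data so that the given sets belong to $\mathcal F$. This family is compact in $L^1$. By Lemma~\ref{clopen}, $\Phi$ attains a positive maximum on the unobstructed non-Bohr trios with members in $\mathcal F$. Among the maximizers, choose $(A,B,C)$ with $\alpha^2+\beta^2+\gamma^2$ largest. By the same lemma, all nearby trios are unobstructed and non-Bohr.

For $E\in\mathcal F$, represent each $E_j$ other than $\T$ as a disjoint union of closed arcs of positive length. For small $|s|$, let $E(s)\in\mathcal F$ be obtained by moving every right endpoint by $s$. Then $m(E(s))=m(E)+p(E)s$, where $p(E)\ge0$ vanishes only if $E$ is invariant under the first circle. If $s_1+s_2+s_3=0$, then
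\[
(A(s_1),B(s_2),C(s_3))
\]
is again a trio, because the sum of any three arcs, one from each set, is unchanged.

If $p(A)=p(B)=p(C)=0$, the trio descends to a counterexample in $G'$, contrary to induction. If, say, $p(A)=0<p(B)$, then $(s_1,s_2,s_3)=(-s,s,0)$ increases $\Phi$. So all three numbers are positive, and $\alpha^2+\beta^2+\gamma^2$ is strictly convex along every line in the parameter plane. Consequently there is no admissible segment, with $0$ in its interior, on which $\Phi$ is affine. Indeed, $\Phi$ would be constant on it, and the sum of squares would increase in one direction.

In case (A), such a segment exists unless $\alpha=\beta=\gamma$. Any direction works if the minimum is attained once; if it is attained twice, use the direction that keeps those two measures equal. So the measures are equal, and $\Phi>0$ gives $\mu>5/16$. This contradicts Lemma~\ref{equal}.

In case (B), if two measures exceed $\mu_0$, we obtain such a segment by moving only those two sets. So two measures equal $\mu_0$, which contradicts Lemma~\ref{small}.
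\end{proof}

\section{Finding the periodic part}\label{sec:weighted}

Let $Q$ be a finite group, now with counting measure. A \emph{weighted trio} is a triple of functions $a,b,c:Q\to[0,1]$ such that
\begin{equation}\label{wt}
a(x)+b(y)+c(z)\le1
\end{equation}
whenever $x+y+z=0$ and all three values are positive. We call such a triple $(x,y,z)$ \emph{active}. Write $a(E)=\sum_{x\in E}a(x)$, and put
\[
\delta=|Q|-a(Q)-b(Q)-c(Q),\qquad
\tau=\min_{0\notin U+V+W}\big(a(Q\setminus U)+b(Q\setminus V)+c(Q\setminus W)\big).
\]
Thus $\tau$ is the least total weight of a set of points, from the three copies of $Q$, that meets every active triple. Call a weighted trio \emph{good} if some frame in $Q$ contains the three supports and \eqref{wt} holds for \emph{all} $(x,y,z)\in U_0\times V_0\times W_0$ with sum zero.

\begin{Proposition}\label{weighted}
A weighted trio with $\tau>5\max(\delta,0)$ is good.
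\end{Proposition}

\begin{proof}
The sets $\{(u,x):0<u<a(x)\}$ and their analogues for $b,c$ form a trio in $\T\times Q$. If $\delta<0$, Theorem~\ref{kneser} shows that the sum of the first two is a union of circles, so no triple is active. Hence $\tau>0$ implies $\delta\ge0$.

Put $\Phi=\tau/5-\delta$ and $\Omega=\{\tau>0,\ \Phi>0\}$. The space of weighted trios is compact and $\Omega$ is open in it. For $\eta>0$, the set $\Omega\cap\{\Phi\ge\eta\}=\{\tau\ge5\eta,\ \Phi\ge\eta\}$ is compact.

\medskip\noindent\textbf{Step 1. Goodness is open and closed in $\Omega$.}
It is closed because there are finitely many frames. Consider a good trio in $\Omega$. Its core weights $\alpha',\beta',\gamma'$ are each at least $\tau$. Averaging \eqref{wt} gives $\delta'=|H|-\alpha'-\beta'-\gamma'\ge0$. If $\nu$ is the total weight missing from the cosets of the frame other than the cores, then
\begin{equation}\label{split}
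\delta=\delta'+\nu.
\end{equation}
Averaging \eqref{wt} with $x$ fixed gives $a(x)\le(\alpha'+\delta')/|H|$ on $U_0$, and similarly for $b,c$. So values on two different cores always have sum less than $1$. This persists for nearby weighted trios, which therefore satisfy \eqref{wt} on the cores.

If $x\notin U$, then by \eqref{frame}, $-x$ lies in the sum of a coset in $V$ and a coset in $W$ that are not both cores. Their total weight exceeds $|H|$, since $\nu\le\delta<\tau$. Hence $b(y)+c(z)>1$ for some $y+z=-x$. This inequality persists nearby and forces $a(x)=0$. By symmetry, nearby trios are supported in the same frame.

\medskip\noindent\textbf{Step 2. An extremal counterexample.}
If the proposition fails, Step 1 gives a trio in $\Omega$ that is not good and is a local maximum of $\Phi$. Let $X,Y,Z$ be its supports. On $X''=Q\setminus-(Y+Z)$ we have $a=1$, since otherwise we could raise $a$ and increase $\Phi$. The set $X'=X\setminus X''$ consists of the first coordinates of active triples. Define $Y',Y'',Z',Z''$ likewise, and put
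\[
\sigma=|Q|-|X''|-|Y''|-|Z''|=\delta+a(X')+b(Y')+c(Z')>0.
\]
On $X',Y',Z'$ replace $a,b,c$ by $(1+s)a-s$, $(1+s)b$, $(1+s)c$. For small $s>0$ this is a weighted trio with the same active triples. The total weight changes by $s(\sigma-\delta-|X'|)$, and $\tau$ changes by at least $s(\tau-|X'|)$. Local maximality gives $\Phi+\sigma-\frac65|X'|\le0$. By symmetry,
\begin{equation}\label{large}
|X'|,\ |Y'|,\ |Z'|>\tfrac56\sigma.
\end{equation}

\medskip\noindent\textbf{Step 3. The frame.}
We have $|Y+Z|=|Q|-|X''|=|Y|+|Z|-\kappa$, where $\kappa=|Y'|+|Z'|-\sigma>0$. Let $L$ be the stabilizer of $Y+Z$. By Lemma~\ref{KS}, for every $x\in X'$ the set $Y'\cap(-x-Z')$ has at least $\kappa$ elements in one coset of $L$. In particular $\kappa\le|Z'|$, so $|Y'|\le\sigma$. Moreover,
\[
|(Y'+x)\,\triangle\,(-Z')|\le2\sigma-|Y'|-|Z'|<\sigma/3.
\]
Comparing two values of $x$ gives
\begin{equation}\label{popular}
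|Y'\cap(Y'+w)|>|Y'|-\sigma/3>\sigma/2\ge|Y'|/2\qquad(w\in X'-X').
\end{equation}
As in Freiman's argument for doubling below $3/2$, it follows that $w-w'\in Y'-Y'$ for all $w,w'\in X'-X'$. By symmetry, the difference sets of $X',Y',Z'$ coincide and form a subgroup $H$.

At least $\kappa$ points of $Y'$ lie in one coset of $L$. So for $w\notin L$ we have $|Y'\cap(Y'+w)|\le2(|Y'|-\kappa)<\sigma/3$. By \eqref{popular}, $H\le L$. Thus $X''$ is a union of cosets of $H$, and by symmetry so are $Y''$ and $Z''$. It follows that $\sigma$ is a positive multiple of $|H|$, and \eqref{large} forces $\sigma=|H|$. Therefore $(X+H,Y+H,Z+H)$ is a frame with cores $X'+H$, $Y'+H$, $Z'+H$.

\medskip\noindent\textbf{Step 4. The cores.}
Let $\bar a,\bar b,\bar c$ be the means on the cores and let $\bar\delta=\delta/|H|$. These four numbers add up to $1$, and the first three exceed $\bar\delta$. Let $\Delta$ be the largest value of $a-\bar a$, $b-\bar b$ or $c-\bar c$ on the cores, say $\Delta=a(x)-\bar a$. A triple from the cores with a zero value has total at most $1+2(\Delta-\bar\delta)$.

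By \eqref{large}, fewer than a third of the zero-sum core triples through $x$ have a zero value. Averaging over all zero-sum core triples through $x$ gives
\[
1+\Delta-\bar\delta\le1+\tfrac23\max(\Delta-\bar\delta,0).
\]
Hence $\Delta\le\bar\delta$, and \eqref{wt} holds for every zero-sum core triple. The trio is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
First consider simple trios in $\T^k\times Q$. Part (i) is Proposition~\ref{simple}. For (ii), Theorem~\ref{kneser} in $\T^k$ shows that the relative measures on components form a weighted trio, with the same $\delta$ and $\tau$ up to the factor $|Q|$. It is good by Proposition~\ref{weighted}. In the notation of \eqref{split}, normalized, the parts of $A,B,C$ in the cores translate to an unobstructed trio in $H$ with $\delta'<\min(\alpha',\beta',\gamma')/5$. Apply (i) in $H$ and extend the character to $G$. We get $A\subseteq U[I]$ up to a null set, where
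\[
m(U[I])\le m(U\setminus U_0)+\alpha'+\delta'\le\alpha+\nu+\delta'=\alpha+\delta,
\]
and likewise for $B$ and $C$. The margin is at least $\tau-2\delta>0$.

Now let $G$ be arbitrary. By Lemma~\ref{ess}(b), we may discard null sets so that $0\notin A+B+C$. Pass to compact subsets of nearly full measure. Sufficiently small neighbourhoods of these still have no zero sum. Every neighbourhood of $0$ contains the preimage of a neighbourhood of $0$ in a quotient $\T^k\times Q$. So $(A,B,C)$ is a limit of trios $(A_n,B_n,C_n)$ pulled back from simple trios on such quotients.

The strict numerical hypotheses hold for large $n$, since $\tau$ is continuous and can only increase when computed in a quotient. In case (i), Lemma~\ref{unob} gives $\eta>0$ such that any two of $a^*,b^*,c^*$ have sum at most $1-2\eta$. Delete from $A_n$ the components of the quotient in which its relative measure exceeds $a^*+\eta$. This removes measure at most $m(A_n\setminus A)/\eta\to0$. Doing the same for $B_n$ and $C_n$ makes the approximations unobstructed. In both cases, Lemma~\ref{closed} completes the proof.
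\end{proof}

\section{A compact model}\label{sec:model}

Let $A,B,\alpha,\beta,\delta$ be as in Theorem~\ref{main}, and assume that $\gamma=1-\alpha-\beta-\delta>0$. The construction below is a limiting form of the arithmetic regularity lemma, in the spirit of its use by Eberhard, Green and Manners \cite{EGM}.

\subsection{Construction}

Put $S=A+B$ and $[N]=N(0,1]^r$. Choose $N_s\in\N^r$, with all coordinates tending to infinity, such that $|S\cap[N_s]|/|[N_s]|\to\ld(S)$. All limits in $s$ are taken along a fixed non-principal ultrafilter. Quotients such as $n/N_s$ are coordinatewise, and $\E_s$ is the average over $n\in[N_s]$.

Let $\Theta$ be the ultrapower of $\T^r$. Let $\Theta_0$ consist of those $\theta=(\theta_s)$ with $\lim N_{s,i}\|\theta_{s,i}\|<\infty$ for every $i$, where $\|\cdot\|$ is the distance to $0$ in $\T$. This subgroup is divisible and torsion-free. Hence $\Theta$ is the direct sum of $\Theta_0$ and a subgroup $\Theta_1$, which contains the torsion subgroup $(\Q/\Z)^r$. For $\theta\in\Theta_1$ and Riemann integrable $\psi$ on $[0,1]^r$,
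\begin{equation}\label{equi}
\lim\E_s\,\psi(n/N_s)e(n\cdot\theta_s)=1_{\theta=0}\int\psi.
\end{equation}
For indicators of boxes this follows by summing geometric series, and the general case follows by approximation.

Let $E\in\{A,B,S\}$. By \eqref{equi} and Bessel's inequality, the functional
\[
\psi\longmapsto\lim\E_s\,1_E(n)\psi(n/N_s)e(n\cdot\theta_s)
\]
vanishes for all but countably many $\theta\in\Theta_1$. Let $\Gamma$ be generated by these exceptions and $(\Q/\Z)^r$, and let $K$ be its compact dual. A sequence $n=(n_s)$ in $\Z^r$ defines a point $\iota(n)\in K$ by $\theta(\iota(n))=\lim n_s\cdot\theta_s$. We identify $\Z^r$ with the constant sequences. Pulling back by $\iota$ matches clopen subsets of $K$ with periodic subsets of $\Z^r$. This correspondence respects sumsets and takes measure to density.

A \emph{test function} on $[0,1]^r\times K$ is a finite sum $\Psi(x,g)=\sum_j\psi_j(x)e(\theta_j(g))$, with $\psi_j$ Riemann integrable and $\theta_j\in\Gamma$. Put $\Psi_s(n)=\sum_j\psi_j(n/N_s)e(n\cdot\theta_{j,s})$. By \eqref{equi}, $\lim\E_s|\Psi_s|^2=\int|\Psi|^2$. So there is $F_E\in L^2([0,1]^r\times K)$ such that
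\begin{equation}\label{defF}
\int F_E\Psi=\lim\E_s\,1_E\Psi_s
\end{equation}
for all test functions. Testing against $|\Psi|^2$ shows that $0\le F_E\le1$. Testing against boxes shows that $\int F_A(x,g)\,dg=\alpha$ and $\int F_B(x,g)\,dg=\beta$ for almost every $x$, and that $\int F_S\le1-\gamma$.

Call a sequence $(n_s)$ \emph{slow} if $\lim n_s/N_s=0$. Let $b$ be a slow sequence in $B$. Testing the inequality $1_A(n)\le1_S(n+b_s)$ against $|\Psi|^2$ gives
\begin{equation}\label{shift}
F_A(x,g)\le F_S(x,g+\iota(b))\quad\text{almost everywhere}.
\end{equation}
The same holds with $A$ and $B$ exchanged.

\begin{Lemma}\label{count}
We have $F_A(x,g)F_B(y,g')\big(1-F_S(x+y,g+g')\big)=0$ for almost all $x,y,g,g'$ with $x+y\in[0,1]^r$.
\end{Lemma}

\begin{proof}
Choose a test function $\Psi$ with $\|F_E-\Psi\|_2\le\eta$. We claim that
\begin{equation}\label{unif}
\lim\ \sup_{\xi\in\T^r}\big|\E_s\,(1_E-\Psi_s)(n)e(n\cdot\xi)\big|\le\eta.
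\end{equation}
Write a maximizing sequence as $\theta'+\theta''$ with $\theta'\in\Theta_0$ and $\theta''\in\Theta_1$. There is $\omega\in\R^r$ such that $e(n\cdot\theta'_s)-e(\omega\cdot(n/N_s))\to0$ uniformly on $[N_s]$. The limit in \eqref{unif} is therefore zero if $\theta''\notin\Gamma$. It is at most $\eta$ by \eqref{defF} if $\theta''\in\Gamma$.

For functions on $[N_s]$, consider the form $|[N_s]|^{-2}\sum_{n,n'}f_1(n)f_2(n')f_3(n+n')$. By Fourier inversion, it is bounded by the largest normalized Fourier coefficient of any one function times the normalized $L^2$ norms of the other two. It vanishes on $(1_A,1_B,1-1_S)$. By \eqref{unif}, its limit on the approximating test functions is $O(\eta)$. By \eqref{equi} in $2r$ variables, this limit is the corresponding integral. Let $\eta\to0$.
\end{proof}

\subsection{The local trios}

We add a circle to turn these functions into sets. Put $G=K\times\T$ and $T=\{0\}\times\T$, and regard $\iota$ as a map to $K\times\{0\}$. The set
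\[
\mathcal Z=\Big\{z\in(0,1)^r:\int F_S(z,g)\,dg\le1-\gamma\Big\}
\]
has positive measure. For $z\in\mathcal Z$, let $F'(z,\cdot)$ be the convex combination of $F_S(z,\cdot)$ and $1$ with integral $1-\gamma$. Define
\begin{gather*}
A_x=\{(g,u):0<u<F_A(x,g)\},\qquad B_x=\{(g,u):0<u<F_B(x,g)\},\\
C_z=-\{(g,u):F'(z,g)<u<1\}.
\end{gather*}
For almost all parameters these sets have measures $\alpha,\beta,\gamma$. Write $(0,z)=\prod_i(0,z_i)$.

\begin{Lemma}\label{local}
After a null set is removed from $\mathcal Z$, the following statements hold for every $z\in\mathcal Z$, also with $A$ and $B$ exchanged.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(A_x+T,\,B_{z-x}+T,\,C_z)$ is a trio for almost every $x\in(0,z)$.
\item $\iota(b)\in(A_z,C_z)^\perp$ for every slow sequence $b$ in $B$.
\item As $\rho\to0$, the averages over $y\in(0,\rho)^r$ of $m(A_{z-y}\triangle A_z)$ and of $m(B_y\setminus(A_z,C_z)^\perp)$ tend to $0$. In particular, $m((A_z,C_z)^\perp)\ge\beta$.
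\item Every clopen set containing $\iota(A)$ contains almost all of $A_z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{count} and Fubini's theorem. For each fixed $b$, \eqref{shift} gives (b) for almost every $z$. It suffices to consider a countable dense set of values $\iota(b)$, because $(A_z,C_z)^\perp$ is closed. Part (d) follows from \eqref{defF}, as there are countably many clopen sets.

The first limit in (c) is Lebesgue's differentiation theorem for the $L^1(G)$-valued map $x\mapsto1_{A_x}$. Put $\phi(g)=1_{A_z}*1_{C_z}(-g)$. By (a), $\int_{B_y}\phi\le m(A_{z-y}\triangle A_z)$ for almost every $y\in(0,z)$. Hence, for every $\eta>0$,
\[
m(B_y\cap\{\phi>0\})\le m(\{0<\phi<\eta\})+\eta^{-1}m(A_{z-y}\triangle A_z),
\]
which gives the second limit.
\end{proof}

\section{From local structure to global structure}\label{sec:global}

\begin{Proposition}\label{global}
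Suppose that, for every $z\in\mathcal Z$, the sets $A_z$ and $C_z$ fit a common template for $(\alpha,\beta,\gamma)$. Then alternative \textup{(1)} of Theorem~\ref{main} holds, with $\Lambda,X,Y$ corresponding to the data $H,U,V$ of one of these templates.
\end{Proposition}

\begin{proof}
There are countably many templates. For each of them, fitting is a closed condition in $L^1$, and hence a measurable condition on the location. Fix a template for which the set $\mathcal Z_1$ of $z\in\mathcal Z$ such that $A_z$ and $C_z$ fit has positive measure. Let $\mathcal X\supseteq\mathcal Z_1$ be the set of $x$ such that $A_x$ fits, and let $\mathcal Y$ be the set of $y$ such that $B_y$ fits.

\medskip\noindent\textbf{Step 1. A location at which all three sets fit.}
By Lemmas~\ref{pair} and~\ref{local}(a), every $z\in\mathcal Z_1$ satisfies
\begin{equation}\label{swap}
1_{\mathcal X}(x)=1_{\mathcal Y}(z-x)\quad\text{for almost every }x\in(0,z).
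\end{equation}
Let $z_0\in\mathcal Z_1$ be a density point, and let $R$ be a compact box in $(0,z_0)$. Every sufficiently short vector $w$ can be written as $z'-z$, with $z,z'\in\mathcal Z_1$ so close to $z_0$ that $R\subseteq(0,z)$ and $R+w\subseteq(0,z')$. By \eqref{swap},
\[
1_{\mathcal X}(x+w)=1_{\mathcal Y}(z-x)=1_{\mathcal X}(x)\quad\text{for almost every }x\in R.
\]
So $1_{\mathcal X}$ is almost everywhere constant on $(0,z_0)$. The constant is $1$, because $\mathcal Z_1\cap(0,z_0)$ has positive measure. By \eqref{swap} at $z_0$, the set $\mathcal Y$ also has full measure in $(0,z_0)$. We may thus fix $z\in\mathcal Z_1\cap\mathcal Y\cap(0,z_0)$.

Apply Lemma~\ref{pair} to $(B_z,C_z)$ and to $(A_z,C_z)$, using Lemma~\ref{local}(b) and (c). We obtain arcs $I,J$ with $m(U[I])=\alpha+\delta$ and $m(V[J])=\beta+\delta$ such that
\begin{equation}\label{slow}
\iota(a)\in U[I]\quad\text{and}\quad\iota(b)\in V[J]
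\end{equation}
for all slow sequences $a$ in $A$ and $b$ in $B$. Also $|I|+|J|=(\alpha_0+\beta_0+2\delta)/m(H)<1$.

\medskip\noindent\textbf{Step 2. The frequency.}
For almost every $x\in(0,z)$, Lemmas~\ref{pair} and~\ref{local}(a) show that $B_{z-x}+T$ lies, up to a null set, in some $V[J']$ with $|J'|<1$. This set is $T$-invariant and has positive measure in $V_0$. Hence $\chi$ is trivial on $T$, and so it is an element $(\theta_s)$ of $\Gamma$ of infinite order.

Put $\theta=\lim\theta_s\in\T^r$. Then $\chi(\iota(n))=n\cdot\theta$ for $n\in\Z^r$. Applied to constant sequences, \eqref{slow} gives $A\subseteq A^*$ and $B\subseteq B^*$, where $A^*,B^*$ are as in Definition~\ref{bohrpair}; the conditions on $X,Y$ follow from \eqref{frame}. If $\theta$ has infinite order, equidistribution gives $d(A^*)=\alpha+\delta$ and $d(B^*)=\beta+\delta$, and we are done.

\medskip\noindent\textbf{Step 3. Eliminating rational frequencies.}
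Suppose that $\theta$ has finite order. Write $\theta_s=\theta+\omega_s$, where $\omega_s\in\R^r$ tends to $0$. Then $(\omega_s)$ is a non-zero element of $\Gamma$, so it is not in $\Theta_0$. Choose $i$ with $\lim|\omega_{s,i}|N_{s,i}=\infty$, and put
\[
M_{s,i}=\big\lfloor|\omega_{s,i}|^{-1}\big\rfloor,\qquad
M_{s,j}=\big\lfloor\min(N_{s,j},|\omega_s|^{-1})^{1/2}\big\rfloor\quad(j\ne i).
\]
All coordinates of $M_s$ tend to infinity, and $M_s$ is slow.

One of the two arcs, say $I$, has length less than $\frac12$. Fix $\lambda$ with $|I|<\lambda<\frac12$. Let $R$ be the box with $i$-th side $(\lambda,\frac12]$ and other sides $(0,1]$. The proportion of $M_sR$ occupied by $A$ tends to $\alpha>m(U\setminus U_0)$. So there is a slow sequence $a_s\in A\cap M_sR$ in the residue class corresponding to $U_0$.

By Step 2, $a_s\cdot\theta\in I$ for each $s$. By \eqref{slow}, $\lim a_s\cdot\theta_s\in I$. But $\lim|a_s\cdot\omega_s|\in[\lambda,\frac12]$, so $I$ contains two points at distance at least $\lambda$. This is a contradiction.
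\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\gamma\le0$, then (2) holds with $P=P'=\Z^r$. Otherwise, for $z\in\mathcal Z$, put $B^z=(A_z,C_z)^\perp$. The trio $(A_z,B^z,C_z)$ has deficiency at most $\delta$. Let $\tau_z$ be its value of $\tau$.

Suppose that $\tau_z>5\delta$ for every $z$. By Theorem~\ref{compact}(ii), the trio fits a template, and the three containing sets have measures at most $\alpha+\delta$, $\beta+\delta$ and $\gamma+\delta$. Removing any one core from a frame leaves a clopen trio, so each of $A_z,B^z,C_z$ has measure at least $\tau_z$ in its core. Therefore the numbers $\alpha_0,\beta_0,\gamma_0$ computed from $(\alpha,\beta,\gamma)$ are at least $\tau_z-\delta>\delta$. The template is thus a template for $(\alpha,\beta,\gamma)$, and Proposition~\ref{global} gives (1).

Suppose instead that $\tau_z\le5\delta$ for some $z$. Choose a clopen trio $(U,V,W)$ with
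\[
m(A_z\setminus U)+m(B^z\setminus V)+m(C_z\setminus W)<5\delta+\eps,
\]
and let $P,P'$ be the periodic sets corresponding to $U,V$. Then
\[
d(P+P')=m(U+V)\le1-m(W)\le1-\gamma+5\delta+\eps=\alpha+\beta+6\delta+\eps.
\]
Let $R=\prod_i(z_i-\rho,z_i]$. By \eqref{defF}, $\ld_R(A\setminus P)+\ld(B\setminus P')$ is at most the average of $m(A_{z-y}\setminus U)+m(B_y\setminus V)$ over $y\in(0,\rho)^r$. By Lemma~\ref{local}(c), this is less than $5\delta+\eps$ for small $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{freiman}]
In both parts we have $\delta<\min(\alpha,\gamma)$. Fix $z\in\mathcal Z$, and write $C=C_z$ and $E=A_z\oplus C$. By Lemma~\ref{local}(c),
\[
m(E)\le1-\beta=\alpha+\gamma+\delta<\alpha+\gamma+\min(\alpha,\gamma).
\]
Since $B$ meets every residue class, Lemma~\ref{local}(b) shows that $E$ contains no coset of an open subgroup. By Theorem~\ref{kneser},
\begin{equation}\label{super}
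m(A'\oplus C')\ge m(A')+m(C')
\end{equation}
for all $A'\subseteq A_z$ and $C'\subseteq C$ of positive measure.

\medskip\noindent\textbf{Step 1. An unobstructed trio.}
Let $H$ be the open subgroup generated by $E-E$. Up to null sets, $A_z$ and $C$ lie in cosets $U_0$ and $W_0$ of $H$. By \eqref{super}, $\alpha+\gamma\le m(H)$. Put $V_0=-U_0-W_0$ and $B'=V_0\setminus-E$. After translation, $(A_z,B',C)$ is a trio in $H$ of deficiency at most $\delta/m(H)$. We claim that it is unobstructed.

Let $L\le H$ be open, and let $a,b,c$ be the relative measures on cosets of $L$. Since $E$ contains no such coset, $\max a+\max c\le1$. By \eqref{super} and Lemma~\ref{weights}, the supports of $a$ and $c$ add up to a coset, which must be all of $H/L$.

Apply Lemma~\ref{cyl} in $\R\times(H/L)$ to the sets $\{(u,x):0<u<a(x)\}$ and $\{(u,w):0<u<c(w)\}$. By \eqref{super}, each fibre of their sumset is no longer than the corresponding relative measure of $E$. The two parts of the lemma give
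\[
\max(\max a,\max c)<\frac{\alpha+\gamma}{m(H)}\le1-\max b.
\]
These maxima increase as $L$ decreases, so the claim follows.

\medskip\noindent\textbf{Step 2. We have $\iota(A)\subseteq U_0$.}
The closed set $D=(B_z,C)^\perp$ contains $\iota(A)$ and has measure at least $\alpha$. By Lemma~\ref{ess}(b), we may discard a null part of $C$ so that $C\subseteq\supp C$ and $D+C$ misses almost all of $-B_z$. Then
\begin{equation}\label{DC}
m(D+C)\le1-\beta<\alpha+2\gamma.
\end{equation}
Suppose that $D\not\subseteq U_0$. Split $D$ into its non-empty parts $D_0,D_1,\dots$ in cosets of $H$, with $D_0=D\cap U_0$. By Step 1 and Lemma~\ref{local}(d), $D_0+C$ meets every coset of an open subgroup that lies in $U_0+W_0$.

The sets $D_j+C$ are disjoint, so \eqref{DC} gives an index $j$ with
\[
m(D_j+C)<\min(m(D_j),\alpha)+\gamma\le m(H).
\]
By Theorem~\ref{kneser}, the stabilizer $L$ of $D_j+C$ is a proper open subgroup of $H$, and $m(C+L)-\gamma<m(L)$. In particular $j\ne0$.

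For the rest of this step, rescale so that $m(H)=1$. Put $p=m(C+L)$. Let $c_-$ and $c_+$ be the least and greatest relative measures of $C$ in the cosets of $L$ that it meets. There are at least two such cosets by Lemma~\ref{unob}, so $c_-+c_+>1$. We also have $\alpha\le1-c_+$ by Step 1, and $\gamma\le pc_+$. The set $D_0+C$ contains a translate of $C$ and has relative measure at least $c_-$ in every coset of $L$ in $U_0+W_0$. Since $m(D_j+C)\ge p$, we obtain
\[
m(D+C)\ge p+\gamma+(1-p)c_-\ge\gamma+(1-c_+)+pc_+\ge\alpha+2\gamma,
\]
contrary to \eqref{DC}.

\medskip\noindent\textbf{Step 3. Conclusion.}
By Step 2, the open subgroup corresponding to $\Lambda$ lies in $H$. By Lemma~\ref{local}(d), one of its cosets contains almost all of $A_z$, so Lemma~\ref{unob} shows that it equals $H$. Thus $m(H)=1/h$, and $\beta_0=1/h-\alpha-\gamma-\delta\ge-\delta$. This proves (a).

For (b), shrink $B'$ to measure $\beta_0$. The resulting unobstructed trio in $H$ has normalized measures $h\alpha,h\beta_0,h\gamma$ and deficiency $h\delta$. By Theorem~\ref{compact}(i) it is a Bohr trio. Extend its character to $G$. Then $A_z$ and $C_z$ fit a template with $U=U_0$, $V=G$ and $W=W_0$, and Proposition~\ref{global} completes the proof.
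\end{proof}

\section{Relevant examples}

Fix an irrational $\theta$. The examples are in $\N$; their products with $\N^{r-1}$ serve in higher dimensions. The first shows that the bound $\delta$ in alternative (1) cannot be lowered.

\begin{Example}\label{ex1}
For $\alpha+\beta+\delta<1$, let
\[
A=\Big\{n:n\theta\in[0,\alpha+\delta],\ \{\sqrt n\}<\frac{\alpha}{\alpha+\delta}\Big\},\qquad B=\{n:n\theta\in[0,\beta]\}.
\]
Then $d(A)=\alpha$, $d(B)=\beta$ and $\ld(A+B)\le\alpha+\beta+\delta$. The set $A$ occupies a proportion $\alpha+\delta-o(1)$ of arbitrarily long intervals. A member of a Bohr pair has the same asymptotic density on all long intervals. Hence $A\subseteq A^*$ forces $d(A^*\setminus A)\ge\delta$.
\end{Example}

The second shows that Theorem~\ref{freiman}(b) fails at $\delta=\mu$, however small the densities are.

\begin{Example}\label{ex2}
Let $0<\alpha\le1/20$, and put
\[
A=\big\{n:n\theta\in[0,\tfrac\alpha2]\cup[\tfrac14,\tfrac14+\tfrac\alpha2]\big\},\qquad B=\{n:n\theta\in[0,\alpha]\}.
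\]
Both sets have density $\alpha$ and meet every residue class, and $\ld(A+B)\le3\alpha$. So we may take $\delta=\mu=\alpha$, with $h=1$.

Suppose that $\theta'$ is irrational and $B\theta'$ lies in an arc of length $2\alpha$. The closure of $\{(n\theta,n\theta'):n\in\Z\}$ meets $\{0\}\times\T$ trivially, since otherwise the arc would contain a coset of a non-trivial subgroup. Hence $\theta'=k\theta$ for an integer $k$, and necessarily $1\le|k|\le2$. But then $A\theta'$ lies in no arc shorter than $1/4$.
\end{Example}

\section{Further explorations}\label{sec:further}

Example~\ref{ex2} suggests the following form of Theorem~\ref{freiman}, which we have proved only when $h\mu\le\eps_0$.

\begin{Question}
Does Theorem~\ref{freiman}\textup{(b)} hold whenever $\delta<\mu$?
\end{Question}

This is the counterpart for natural density of Bilu's conjecture. Taking $\Phi=\mu-\delta$ in the proof of Proposition~\ref{simple} shows that it would suffice to replace $5/16$ by $1/4$ in Lemma~\ref{equal}. Every other step in the proof of Theorem~\ref{freiman} already holds for $\delta<\mu$.

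\begin{Question}
In alternative \textup{(2)} of Theorem~\ref{main}, can one always take $R=(0,1]^r$, after increasing the constants $5$ and $6$?
\end{Question}

\end{document}
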